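\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ff}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\BL}{\mathrm{BL}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\tr}{tr}
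\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title[Empirical Hodge Laplacians on singular spaces]{Empirical Hodge Laplacians on Singular Spaces: Spectral Convergence and Characteristic Classes from Noisy Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\R^N$ be an irreducible rectifiable cycle on which the $L^2$ Stokes theorem holds and the Hodge Laplacian has discrete spectrum. Examples are all closed connected oriented Lipschitz submanifolds and all bi-Lipschitz images of irreducible Witt polyhedra. We observe i.i.d.\ points of $X$, drawn from an unknown measurable density with a known bound on its oscillation, and perturbed by additive noise of fixed and arbitrary size. We construct finite-dimensional empirical Hodge Laplacians and prove that, in every degree, their eigenvalues and eigenforms converge almost surely to those of $X$, with no spurious eigenvalues. No information on the singular set is used. For Witt spaces this recovers intersection cohomology and the Goresky--MacPherson $L$-class. For Lipschitz manifolds it recovers the Betti numbers, the real cohomology ring and the real Pontryagin classes. For smooth manifolds we also obtain uniform convergence of harmonic forms and of all operations of the minimal $C_\infty$-model, which encodes the real homotopy type.
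\end{abstract}

\keywords{Hodge Laplacian, rectifiable cycle, intersection cohomology, Pontryagin class, deconvolution, manifold learning}
\subjclass[2020]{Primary: 62R40; Secondary: 58A14, 55N33, 49Q15}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Spectral methods in manifold learning rest on the fact, going back to Belkin and Niyogi \cite{BN}, that the graph Laplacian of a sample approximates the Laplace--Beltrami operator. Cohomology in positive degrees requires an analogue for differential forms. Singer and Wu \cite{SW} proved spectral convergence for connection Laplacians, and Berry and Giannakis \cite{BG} for a Galerkin approximation on $1$-forms. Recently L\^e \cite{Le} constructed empirical Hodge Laplacians in all degrees. For a noiseless uniform sample of a closed $C^4$ submanifold, she proved convergence of their eigenvalues and harmonic spaces, and she recovered the Pontryagin forms from an estimate of the curvature.

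Section 6 of \cite{Le} poses the extension to singular spaces and to large noise as an open problem. It conjectures that the cohomology ring and the Pontryagin classes can be recovered in the presence of ambient noise, and it proposes the real homotopy type as a further target. There are two obstacles. On a singular space there is no curvature tensor, and harmonic forms need not be bounded or lie in $H^1$, so the Weitzenb\"ock formula cannot be used. Noise of fixed size leaves only a weak approximation of the sampling measure, and the spectrum is not a continuous function of that measure (Remarks \ref{rem:bochner} and \ref{rem:rate}).

In this paper we treat singularities and noise together, by means of a different empirical operator. We work with \emph{admissible cycles} $X\subset\R^N$ of dimension $n$ (Definition \ref{def:adm}). These are the irreducible oriented rectifiable sets without boundary on which the $L^2$ Stokes theorem holds and the Hodge spectrum is discrete. They include Lipschitz manifolds, whose tangent planes may be nowhere continuous, and Witt polyhedra with singularities of any depth. Every irreducible complex projective variety is homeomorphic to such a polyhedron.

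We begin with two deterministic identities. Equip forms on $X$ with the norm $(\|a\|^2+\|da\|^2)^{1/2}$. Then the singular values of the pairing $\int_Xa\wedge b$ between degrees $k$ and $n-k$ are
\[
(1+\lambda^k_j)^{-1/2},\qquad j=1,2,\dots,
\]
where $\lambda^k_j$ are the eigenvalues of the Hodge Laplacian $\Delta^k$; see Theorem \ref{thm:svd}. The integral itself is determined, up to a constant $c$ and a sign, by the sampling measure $\mu$. Indeed, for an ambient $n$-form $\omega$,
\[
\inf_\gamma\int|\omega-d\gamma|^2\,d\mu=\Big(c\int_X\omega\Big)^2;
\]
see Theorem \ref{thm:class}. Here $|\cdot|$ is the ambient norm, so no tangent plane appears on the left.

Next we pass to data. A regularized empirical version of the last infimum is a quadratic form that lies \emph{above} the true one, which has rank one. Its first eigenvector therefore estimates the fundamental class, and its second eigenvalue is an observable bound for the error (Proposition \ref{prop:class}). We use this bound to regularize the pairing. It replaces the reach and curvature bounds of the smooth theory. Our main result, Theorem \ref{thm:main}, states that the resulting operators $\wh\Delta^k$ satisfy
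\[
\wh\lambda^k_j\longrightarrow\lambda^k_j\qquad\text{almost surely, for all $k$ and $j$,}
\]
on every admissible cycle, and that the eigenforms and their differentials converge in $L^2$. The noise may have any known law whose characteristic function has no zeros, or it may be Gaussian with unknown covariance. Apart from this, the estimator is given only $n$ and a bound for the ratio of the extreme values of the density. As far as we know, no spectral convergence theorem for sampled Hodge Laplacians in positive degree was available for singular spaces, or for noise that does not tend to zero.

The applications are topological. On a Witt space, the eigenvalues near zero count intersection cohomology (Corollary \ref{cor:ih}). The signatures of two finite matrices compute any twisted signature exactly for all large samples, and hence the $L$-class (Theorem \ref{thm:index}). On a Lipschitz manifold we recover the Betti numbers, the cup product and the Pontryagin classes (Theorem \ref{thm:ring}). This is the recovery conjectured in \cite{Le}, and it needs no smoothness. On a smooth manifold, all operations of the minimal $C_\infty$-model converge uniformly (Theorem \ref{thm:homotopy}).

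Section \ref{sec:pre} introduces admissible cycles. Section \ref{sec:det} proves the two identities, Section \ref{sec:emp} the spectral convergence theorem, and Section \ref{sec:top} the applications. Section \ref{sec:fin} discusses the hypotheses, related work and the origin of the tools. Appendix \ref{app:ex} verifies the examples, and Appendix \ref{app:noise} contains the deconvolution step.

\section{Preliminaries}\label{sec:pre}

Throughout, $1\le n<N$ and $\vol$ is the $n$-dimensional Hausdorff measure of $\R^N$. We identify vectors with covectors, and write $a\cdot b$ and $|a|$ for the inner product and norm of $\Lambda\R^N$.

\begin{definition}[\bf Cycles]
A \emph{cycle} is a bounded Borel set $X\subset\R^N$ with $0<\vol(X)<\infty$, covered up to a null set by countably many rotated graphs of $C^1$ maps $\R^n\to\R^{N-n}$, together with a measurable orientation of its approximate tangent planes such that $\int_Xd\gamma=0$ for every smooth $(n-1)$-form $\gamma$ on $\R^N$.
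\end{definition}

Thus a cycle is an integral current of multiplicity one without boundary. At almost every point of $X$ that lies on one of the graphs, $T_xX$ is the tangent plane of that graph \cite{Fed}. Let $\xi(x)\in\Lambda^n\R^N$ be the orienting unit $n$-vector, and let $\Pi_x:\Lambda\R^N\to\Lambda T_xX$ be the orthogonal projection. A field $a:X\to\Lambda\R^N$ is \emph{tangential} if $\Pi a=a$ and \emph{normal} if $\Pi a=0$. Tangential fields are the differential forms of $X$, and $\Pi\alpha$ is the pull-back of an ambient form $\alpha$.

We fix $\Theta\ge1$ and a probability measure
\begin{equation}\label{eq:density}
\mu=p\vol|_X,\qquad \operatorname{ess\,sup}p\le\Theta\operatorname{ess\,inf}p .
\end{equation}
Put $u=c/p$, where $c>0$ is chosen so that $\int u^2d\mu=1$. Then $\Theta^{-1}\le u\le\Theta$ and $u\mu=c\vol|_X$. For arbitrary fields on $X$, tangential or not, we set
\[
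\la a,b\ra=\int a\cdot b\;u\,d\mu,\qquad \|a\|^2=\la a,a\ra,\qquad T(\omega)=\la\omega,\xi\ra=c\int_X\omega .
\]
The constant $c$ has no effect on adjoints or eigenvalues. For tangential fields, $T(a\wedge b)=\la *a,b\ra$, where $*$ is the Hodge star of $X$.

For smooth ambient forms of degrees $k$ and $n-k-1$ we have
\begin{equation}\label{eq:parts}
T(d\alpha\wedge\beta)=(-1)^{k+1}T(\alpha\wedge d\beta).
\end{equation}
Hence $\Pi\alpha\mapsto\Pi d\alpha$ is a well defined closable operator on tangential $L^2$ fields. We denote its closure by $d$ and the domain by $W=\bigoplus_kW^k$, with
\[
\la a,b\ra_W=\la a,b\ra+\la da,db\ra .
\]
Then $(W,d)$ is a Hilbert complex \cite{BL}. Its Hodge Laplacian is $\Delta=dd^*+d^*d$, and $\Hh^k=\ker\Delta^k$. By \eqref{eq:parts}, $*W\subset\Dom d^*$, and $d^*=\pm{*d*}$ on $*W$ with the usual signs.

\begin{definition}[\bf Admissible cycles]\label{def:adm}
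A cycle is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every $f\in W^0$ with $df=0$ is constant (irreducibility);
\item[(A2)] $\Dom d^*=*W$ (the $L^2$ Stokes theorem);
\item[(A3)] $\Delta$ has compact resolvent.
\end{enumerate}
We then write $\lambda^k_1\le\lambda^k_2\le\cdots$ for the eigenvalues of $\Delta^k$, with multiplicity.
\end{definition}

A \emph{Lipschitz manifold} will mean a compact, connected, oriented subset of $\R^N$ that is locally bi-Lipschitz homeomorphic to $\R^n$. A compact oriented simplicial pseudomanifold $Y$ of dimension $n$ is \emph{Witt} if every link of dimension $2l>0$ has vanishing rational middle-perversity intersection homology in degree $l$ \cite{GM,Sie}. It is \emph{irreducible} if the complement $Y^\circ$ of its $(n-2)$-skeleton is connected. A \emph{Lipschitz Witt space} is the image of an irreducible Witt pseudomanifold under a bi-Lipschitz embedding into $\R^N$.

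\begin{proposition}[\bf Examples]\label{prop:ex}
The following are admissible cycles, and in each case $d$ is the weak exterior derivative on its maximal $L^2$ domain.
\begin{enumerate}
\item[(a)] Any bounded, connected, oriented, smoothly embedded submanifold of finite volume, possibly incomplete, on which $d_{\min}=d_{\max}$ and the Hodge Laplacian has compact resolvent.
\item[(b)] Any Lipschitz manifold. Here $\Hh^k\cong H^k(X;\R)$.
\item[(c)] Any Lipschitz Witt space. Here $\Hh^k\cong IH^k(X;\R)$, the middle-perversity intersection cohomology.
\end{enumerate}
\end{proposition}

This follows from theorems of Teleman and Cheeger, as explained in Appendix \ref{app:ex}.

\section{The Hodge spectrum and the fundamental class in ambient terms}\label{sec:det}

In this section we express the spectrum through the wedge pairing, and the wedge pairing through $\mu$. Define $B:W^k\to W^{n-k}$ by
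\[
\la Ba,b\ra_W=T(a\wedge b),
\]
and put $K=B^*B$, the adjoint being taken for $\la\cdot,\cdot\ra_W$.

\begin{theorem}[\bf Singular values of the wedge pairing]\label{thm:svd}
If a cycle satisfies {\rm(A2)}, then $K$ is the restriction of $(1+\Delta)^{-1}$ to $W$. Moreover {\rm(A3)} holds if and only if $B$ is compact in every degree. In that case the eigenvalues of $K$ on $W^k$ are $(1+\lambda^k_j)^{-1}$, and its eigenspaces are those of $\Delta^k$.
\end{theorem}

\begin{proof}
From $T(a\wedge b)=\la*a,b\ra$ we get $B=(1+d^*d)^{-1}*$ and $B^*=(1+d^*d)^{-1}*^{-1}$. By (A2), $*$ carries the closed quadratic form $\|d^*a\|^2$ to the closed quadratic form $\|db\|^2$, domains included. Hence $*^{-1}d^*d\,*=dd^*$, and
\[
K=(1+d^*d)^{-1}(1+dd^*)^{-1}=(1+\Delta)^{-1}.
\]
The last equality holds on each summand of $\Hh\oplus\overline{\Ran d}\oplus\overline{\Ran d^*}$, since at least one factor is the identity there. Finally, $(1+d^*d)^{1/2}$ is a unitary map from $W$ onto the tangential $L^2$ fields, and it commutes with $(1+\Delta)^{-1}$. So $K$ is unitarily equivalent to the resolvent on $L^2$.
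\end{proof}

The next lemma shows that the normal components of $\alpha$ and of $d\alpha$ can be removed simultaneously. It allows us to use ambient norms throughout.

\begin{lemma}[\bf Removal of normal components]\label{lem:normal}
Let $X$ be a cycle, and let $\Gamma^k$ be the closure in $L^2(X;\Lambda^k\R^N\oplus\Lambda^{k+1}\R^N)$ of the set of pairs $(\alpha,d\alpha)$ with $\alpha\in C_c^\infty(\R^N;\Lambda^k\R^N)$. Then $\Gamma^k$ contains every pair of normal fields, and it contains $(a,da)$ for every $a\in W^k$.
\end{lemma}

\begin{proof}
By mollification, $\Gamma$ contains $(\alpha,d\alpha)$ whenever $\alpha$ and its distributional differential are continuous on $\R^N$. Let $g\in C^1(\R^N)$ and $g_j=j^{-1}\arctan(jg)$. Then $g_j\to0$ uniformly, and
\[
dg_j\longrightarrow\theta_g\coloneqq\mathbf 1_{\{g=0\}}\,dg
\]
pointwise and boundedly on $X$. Let $\beta$ be a smooth form. Taking $\alpha=g_j\beta$, and then $\alpha=dg_j\wedge\beta$, we obtain in the limit
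\[
(0,\theta_g\wedge\beta)\in\Gamma,\qquad(\theta_g\wedge\beta,-\theta_g\wedge d\beta)\in\Gamma .
\]
The first relation, applied to $d\beta$, and the second give $(\theta_g\wedge\beta,0)\in\Gamma$.

A field orthogonal to all $\theta_g\wedge\beta$ is annihilated almost everywhere by contraction with each $\theta_g$. Let $g$ run through the $N-n$ defining functions of each graph in the definition of a cycle. We see that such a field is tangential. So the closed span of the fields $\theta_g\wedge\beta$ contains all normal fields, which proves the first assertion. Subtracting normal parts, we find $(\Pi\alpha,\Pi d\alpha)\in\Gamma$ for smooth $\alpha$. The second assertion follows by taking the closure.
\end{proof}

\begin{theorem}[\bf The fundamental class as a regression residual]\label{thm:class}
If $X$ is admissible, then for every $\omega\in L^2(X;\Lambda^n\R^N)$,
\[
\inf_{\gamma\in C_c^\infty}\int|\omega-d\gamma|^2\,d\mu=T(\omega)^2 .
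\]
\end{theorem}

\begin{proof}
Let $v$ be orthogonal in $L^2(\mu)$ to all $d\gamma$. By Lemma \ref{lem:normal}, $v$ is orthogonal to all normal fields, so $v=fu\xi$ for a function $f\in L^2$. Then $\la f\xi,da\ra=0$ for all $a\in W^{n-1}$, that is, $f\xi\in\ker d^*$. By (A2), $f\in W^0$ and $df=0$. By (A1), $f$ is constant. Conversely, $u\xi$ is orthogonal to all $d\gamma$ because $X$ is a cycle. The orthogonal complement of the exact forms in $L^2(\mu)$ is thus spanned by the unit vector $u\xi$, and $\int\omega\cdot u\xi\,d\mu=T(\omega)$.
\end{proof}

\section{Empirical Hodge Laplacians and their spectral convergence}\label{sec:emp}

From now on $X$ is an admissible cycle. Write $\|f\|_{\BL}=\sup|f|+\Lip f$ for functions on $\R^N$, and let $d_{\BL}$ be the dual distance between measures. The input of our construction is a sequence of weighted point clouds, that is, of finitely supported probability measures $\nu_m$, and of known positive numbers $\eta_m\to0$, such that
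\begin{equation}\label{eq:input}
d_{\BL}(\nu_m,\mu)=O(\eta_m).
\end{equation}
The implied constant need not be known, and the points need not lie on $X$. Noisy samples provide such an input.

\begin{proposition}[\bf Noisy samples]\label{prop:noise}
Let $y_i=x_i+z_i$, where the $x_i$ are i.i.d.\ with law $\mu$, and the $z_i$ are i.i.d.\ and independent of the $x_i$. Assume that either
\begin{enumerate}
\item[(a)] the law of $z_i$ is known and its characteristic function has no zeros, or
\item[(b)] $z_i$ is a centered Gaussian vector with unknown covariance.
\end{enumerate}
There are $\nu_m$, constructed from $y_1,\dots,y_m$, and $\eta_m\to0$, independent of $\mu$, such that \eqref{eq:input} holds almost surely. In case {\rm(b)} one can take $\eta_m=(\log\log m)^{-1/3}$.
\end{proposition}

Case (a) includes $z_i=0$. The proof is given in Appendix \ref{app:noise}. Everything else in Sections \ref{sec:emp} and \ref{sec:top} is a deterministic consequence of \eqref{eq:density} and \eqref{eq:input}, and therefore holds almost surely in both models. We usually omit the index $m$. Estimates are asserted for large $m$, with constants $C$ independent of $m$.

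Fix an integer $s>N/2+2$ and let $\Ss^k=H^s(\R^N;\Lambda^k\R^N)$. We shall use the Sobolev inequalities
\begin{equation}\label{eq:sob}
\|\alpha\|_{C^2(\R^N)}\le C\|\alpha\|_\Ss,\qquad\|\alpha\wedge\beta\|_\Ss\le C\|\alpha\|_\Ss\|\beta\|_\Ss,
\end{equation}
and the fact that bounded subsets of $\Ss$ are precompact in $C^2$ on every ball.

\subsection{The empirical fundamental class}

Put $\delta=\eta_m^{1/2}$. For $\omega\in\Ss^n$ define
\begin{equation}\label{eq:Q}
\wh Q(\omega)=\min_{\gamma\in\Ss^{n-1}}\Big\{\int|\omega-d\gamma|^2\,d\nu_m+\delta\|\omega\|_\Ss^2+\delta\|\gamma\|_\Ss^2\Big\}.
\end{equation}
This is $\delta\|\omega\|_\Ss^2$ plus a nonnegative quadratic form of finite rank. Let $q_1\ge q_2\ge\delta$ be its two largest eigenvalues on $\Ss^n$. Let $e$ be a unit eigenvector for $q_1$, and let $\gamma_e$ be the minimizer for $\omega=e$. We set
\begin{equation}\label{eq:That}
\wh\xi=\frac{e-d\gamma_e}{\sqrt{q_1}},\qquad
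\wh T(\omega)=\int\omega\cdot\wh\xi\,d\nu_m,\qquad
w=\min\{\Theta,\max\{\Theta^{-1},|\wh\xi|\}\}.
\end{equation}
The two signs of $e$ correspond to the two orientations of $X$, which the data cannot distinguish. We normalize by $T(e)\ge0$. The operators $\wh\Delta^k$ below do not depend on this sign.

\begin{proposition}[\bf An observable error bound]\label{prop:class}
We have $q_2\to0$, and there are numbers $\kappa_m\to1$ such that
\begin{equation}\label{eq:cert}
|\wh T(\omega)-\kappa_mT(\omega)|\le\kappa_m\sqrt{q_2}\,\|\omega\|_\Ss\qquad\text{for all }\omega\in\Ss^n .
\end{equation}
Moreover $\|\wh\xi-u\xi\|\to0$, $\|w-u\|\to0$ and $\|w\|_{\BL}\le C\delta^{-1/2}$.
\end{proposition}

\begin{proof}
\underline{Step 1.} \emph{Comparison with $T^2$.}
By \eqref{eq:input} and \eqref{eq:sob}, replacing $\nu_m$ by $\mu$ in \eqref{eq:Q} changes the integral by at most $C\delta^2(\|\omega\|_\Ss^2+\|\gamma\|_\Ss^2)$. For large $m$ this is smaller than the penalty. With Theorem \ref{thm:class} we obtain
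\begin{equation}\label{eq:sandwich}
T(\omega)^2\le\wh Q(\omega)\le N_\delta(\omega)^2+2\delta\|\omega\|_\Ss^2,
\qquad\int|\wh\xi|^2d\mu\le1,
\end{equation}
where $N_\delta(\omega)^2=\inf_\gamma\{\int|\omega-d\gamma|^2d\mu+2\delta\|\gamma\|_\Ss^2\}$. The $N_\delta$ are seminorms dominated by the norm of $L^2(\mu)$, so they are equicontinuous on $L^2(\mu)$. By Theorem \ref{thm:class} they converge pointwise to $|T|$ as $\delta\to0$. The convergence is uniform on the unit ball of $\Ss^n$, which is precompact in $L^2(\mu)$. Hence $\wh Q$ converges in norm to the nonzero rank one form $T^2$. Consequently $q_2\to0$, while $q_1$ and $T(e)^2$ have the same positive limit.

\underline{Step 2.} \emph{The error bound.}
The bilinear form of $\wh Q$ satisfies
\[
q_1\la e,\omega\ra_\Ss=\wh Q(e,\omega)=\int(e-d\gamma_e)\cdot\omega\,d\nu_m+\delta\la e,\omega\ra_\Ss ,
\]
because the terms containing the minimizer for $\omega$ cancel by the Euler--Lagrange equation of $\gamma_e$. Thus $\wh T(\omega)=(q_1-\delta)q_1^{-1/2}\la e,\omega\ra_\Ss$. Put
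\[
\kappa_m=\frac{q_1-\delta}{\sqrt{q_1}\,T(e)}\longrightarrow1,
\]
and let $\omega'$ be the component of $\omega$ orthogonal to $e$. Then $\wh T(\omega)=\kappa_mT(\omega-\omega')$. By \eqref{eq:sandwich}, $T(\omega')^2\le\wh Q(\omega')\le q_2\|\omega\|_\Ss^2$. This proves \eqref{eq:cert}.

\underline{Step 3.} \emph{The weight.}
By the second part of \eqref{eq:sandwich},
\begin{equation}\label{eq:xi}
\int|\wh\xi-u\xi|^2d\mu\le2-2T(e)/\sqrt{q_1}\longrightarrow0 .
\end{equation}
Since $\Theta^{-1}\le u\le\Theta$, we have $|w-u|\le|\wh\xi-u\xi|$. Finally $\delta\|\gamma_e\|_\Ss^2\le q_1$, and \eqref{eq:sob} gives $\Lip w\le C\delta^{-1/2}$.
\end{proof}

\subsection{The empirical Hodge Laplacian}

Put $\eps=q_2^{1/4}$. This number is computed from the data. It tends to zero, and $\delta\le\eps^4$. Equip $\Ss^k$, $0\le k\le n$, with the inner product
\begin{equation}\label{eq:inner}
\la\alpha,\beta\ra_m=\int(\alpha\cdot\beta+d\alpha\cdot d\beta)\,w\,d\nu_m+\eps\la\alpha,\beta\ra_\Ss .
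\end{equation}
From here on, adjoints, orthogonal projections and operator norms on $\Ss$ refer to \eqref{eq:inner}.

\begin{definition}[\bf Empirical Hodge Laplacian]
Define the finite rank operators $\wh B:\Ss^k\to\Ss^{n-k}$ and $\wh K:\Ss^k\to\Ss^k$ by
\[
\la\wh B\alpha,\beta\ra_m=\wh T(\alpha\wedge\beta),\qquad\wh K=\wh B^*\wh B .
\]
The \emph{empirical Hodge Laplacian} is the self-adjoint operator $\wh\Delta^k=\wh K^{-1}-1$ on $\Ran\wh K$. Its eigenvalues are $\wh\lambda^k_1\le\wh\lambda^k_2\le\cdots$, with $\wh\lambda^k_j=\infty$ when $j$ exceeds the rank.
\end{definition}

Both \eqref{eq:Q} and this definition are finite matrix problems. Apart from $\la\cdot,\cdot\ra_\Ss$, they involve only the values of $\alpha$ and $d\alpha$ at the points of the cloud. One may therefore replace $\Ss$ by the span of the Riesz representatives of these functionals. These are built from translates of the Mat\'ern kernel and its first derivatives.

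Let $J:\Ss^k\to W^k$ be the pull-back, $J\alpha=\Pi\alpha$. Its adjoint $J^*$ depends on $m$. For $\alpha_m\in\Ss^k$ and $a\in W^k$ we write $\alpha_m\Rightarrow a$ if
\begin{equation}\label{eq:strong}
\|\alpha_m-a\|+\|d\alpha_m-da\|+\sqrt\eps\,\|\alpha_m\|_\Ss\longrightarrow0 .
\end{equation}
Recall that $\|\cdot\|$ includes the normal components.

\begin{lemma}[\bf Comparison of the inner products]\label{lem:J}
Uniformly in $m$,
\begin{equation}\label{eq:equiv}
\|\alpha\|_m^2\asymp\|\alpha\|^2+\|d\alpha\|^2+\eps\|\alpha\|_\Ss^2,
\end{equation}
so $\|J\|\le C$. For $\alpha\in\Ss^k$ and $a\in W^k$,
\begin{equation}\label{eq:key}
\|\alpha-J^*a\|_m\le C\big(\|w\alpha-ua\|+\|w\,d\alpha-u\,da\|+\sqrt\eps\,\|\alpha\|_\Ss\big).
\end{equation}
Furthermore, $\alpha_m\Rightarrow a$ if and only if $\|\alpha_m-J^*a\|_m\to0$. In particular $JJ^*\to1$ strongly on $W$.
\end{lemma}

\begin{proof}
By \eqref{eq:input} and Proposition \ref{prop:class},
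\begin{equation}\label{eq:quad}
\Big|\int fw\,d(\nu_m-\mu)\Big|\le C\delta^{3/2}\|f\|_{\BL}\le C\eps^6\|f\|_{\BL}.
\end{equation}
Together with \eqref{eq:sob} and the bounds on $u$ and $w$, this gives \eqref{eq:equiv}. Since $a$ and $da$ are tangential, $\la J^*a,\beta\ra_m=\la a,\beta\ra+\la da,d\beta\ra$ for $\beta\in\Ss^k$. Hence
\begin{align*}
\la\alpha-J^*a,\beta\ra_m={}&\int\big((w\alpha-ua)\cdot\beta+(w\,d\alpha-u\,da)\cdot d\beta\big)d\mu\\
&+O(\eps)\|\alpha\|_\Ss\|\beta\|_\Ss ,
\end{align*}
and \eqref{eq:key} follows from \eqref{eq:equiv}.

Suppose $\alpha_m\Rightarrow a$. The functions $w$ are uniformly bounded and tend to $u$ in measure, so the right side of \eqref{eq:key} tends to zero. For the converse, note that every $a\in W^k$ admits some sequence $\alpha'_m\Rightarrow a$: run through the approximations of Lemma \ref{lem:normal} so slowly that $\sqrt\eps\|\alpha'_m\|_\Ss\to0$. If $\|\alpha_m-J^*a\|_m\to0$, then $\|\alpha_m-\alpha'_m\|_m\to0$, and \eqref{eq:equiv} gives $\alpha_m\Rightarrow a$. The choice $\alpha_m=J^*a$ proves the last assertion.
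\end{proof}

\subsection{Spectral convergence}

For an interval $I$, let $P_I$ be the spectral projection of $\Delta$. Let $\wh P_I$ be the orthogonal projection of $\Ss$ onto the span of the eigenforms of $\wh\Delta$ with eigenvalue in $I$.

\begin{theorem}[\bf Spectral convergence]\label{thm:main}
Let $X$ be an admissible cycle, and assume \eqref{eq:density} and \eqref{eq:input}. Then the following hold in every degree $0\le k\le n$.
\begin{enumerate}
\item $\wh\lambda^k_j\to\lambda^k_j$ for every $j\ge1$.
\item Let $I$ be a bounded interval whose endpoints are not eigenvalues of $\Delta^k$. For large $m$, the map $U_m=\wh P_IJ^*$ is an isomorphism from $\Ran P_I$ onto $\Ran\wh P_I$, and $U_ma\Rightarrow a$ for every $a\in\Ran P_I$. Moreover
\begin{equation}\label{eq:proj}
\|\wh P_I-J^*P_IJ\|\longrightarrow0 .
\end{equation}
\end{enumerate}
In particular, both assertions hold almost surely for the noisy samples of Proposition \ref{prop:noise}.
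\end{theorem}

\begin{proof}
\underline{Step 1.} \emph{Comparison of the operators.}
We have $\la J^*BJ\alpha,\beta\ra_m=T(\alpha\wedge\beta)$. By \eqref{eq:cert} and \eqref{eq:sob},
\[
|\wh T(\alpha\wedge\beta)-\kappa_mT(\alpha\wedge\beta)|\le C\eps^2\|\alpha\|_\Ss\|\beta\|_\Ss\le C\eps\|\alpha\|_m\|\beta\|_m .
\]
Therefore
\begin{equation}\label{eq:B}
\|\wh B-\kappa_mJ^*BJ\|\le C\eps .
\end{equation}
The operator $B$ is compact by Theorem \ref{thm:svd}, and $JJ^*\to1$ strongly. Hence $\|(JJ^*-1)B\|\to0$, and
\begin{equation}\label{eq:K}
\|\wh K-J^*KJ\|\longrightarrow0 .
\end{equation}

\underline{Step 2.} \emph{Eigenvalues.}
Let $(a_j)$ be an orthonormal basis of $W^k$ with $Ka_j=t_ja_j$, where $t_j=(1+\lambda^k_j)^{-1}$. For fixed $M$, \eqref{eq:K} gives
\[
\Big\|\wh K-\sum_{j\le M}t_j\la\,\cdot\,,J^*a_j\ra_m\,J^*a_j\Big\|\le Ct_{M+1}+o(1),
\]
with $C$ independent of $M$. The Gram matrix $\la J^*a_i,J^*a_j\ra_m=\la JJ^*a_i,a_j\ra_W$ tends to the identity. So the nonzero eigenvalues of the finite sum tend to $t_1,\dots,t_M$. By Weyl's inequality, for $j\le M$ the $j$-th eigenvalue of $\wh K$ is within $Ct_{M+1}+o(1)$ of $t_j$. Letting $M\to\infty$ proves (1).

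\underline{Step 3.} \emph{Eigenforms.}
Let $\lambda^k_j\in I$. By \eqref{eq:K} and Lemma \ref{lem:J}, $\|(\wh K-t_j)J^*a_j\|_m\to0$. Since $\lambda^k_j$ is interior to $I$, the spectrum of $\wh K$ on $\ker\wh P_I$ stays at a positive distance from $t_j$. Hence $\|U_ma_j-J^*a_j\|_m\to0$, which means $U_ma_j\Rightarrow a_j$. By (1), $\wh P_I$ and $P_I$ have the same rank for large $m$. The vectors $U_ma_j$ thus form an asymptotically orthonormal basis of $\Ran\wh P_I$. This proves (2), including \eqref{eq:proj}.
\end{proof}

\begin{corollary}[\bf Intersection cohomology]\label{cor:ih}
Let $X$ be a Lipschitz Witt space, and let $R>0$ be smaller than the first positive eigenvalue of $\Delta$. For all large $m$, exactly $\dim IH^k(X;\R)$ eigenvalues of $\wh\Delta^k$ are smaller than $R$. Their span converges to the space of $L^2$ harmonic $k$-forms, and $\wh T(U_ma\wedge U_mb)\to c\int_Xa\wedge b$ for harmonic $a$ and $b$.
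\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:ex}, Theorem \ref{thm:main} for $I=(-1,R)$, and \eqref{eq:B}.
\end{proof}

\section{Recovering characteristic classes, products and the real homotopy type}\label{sec:top}

Chern--Weil theory is not available on a singular space, so we obtain characteristic classes from index theory.

\subsection{Twisted signatures and the $L$-class}

Let $X$ be admissible and let $n$ be even. On $\C^r$-valued forms on $X$, the operator $D=d+d^*$ is self-adjoint with compact resolvent. By (A2) it anticommutes with the self-adjoint involution $\tau$ that equals $i^{k(k-1)+n/2}*$ in degree $k$.

Let $E$ be a smooth, compactly supported, Hermitian $r\times r$ matrix function on $\R^N$ with $E^2=E$ on $X$. Every complex vector bundle on a compact $X$ is isomorphic to the range of such an $E$. Multiplication by $E$ preserves $\Dom D=W\cap*W$, and
\[
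\|[D,E]\|\le\ell\coloneqq1+\sum_{j=1}^N\sup\|\partial_jE\|_{\mathrm{op}} .
\]
The \emph{twisted signature} is $\ind D_E=\tr(\tau|\ker D_E)$, where $D_E=EDE$ on $\Ran E$. We use the following index theorem:
\begin{equation}\label{eq:indexthm}
\ind D_E=\Big\la\sum_j2^j\ch_j(E),\,L_*(X)\Big\ra .
\end{equation}
For Lipschitz manifolds it is due to Teleman \cite{Tel2}, and $L_*(X)$ is the Poincar\'e dual of the Hirzebruch class of the topological rational Pontryagin classes. For Witt spaces it is due to Cheeger and Moscovici--Wu \cite{Ch2,MW} (see also \cite{ALMP}), and $L_*(X)$ is the Goresky--MacPherson $L$-class. The passage to bi-Lipschitz images is explained in Appendix \ref{app:ex}.

The Chern character is a rational isomorphism, so the numbers \eqref{eq:indexthm} determine $L_*(X)$. For odd $n$ one uses $X\times S^1\subset\R^{N+2}$. An input \eqref{eq:input} for this space is the product of $\nu_m$ with $\lceil1/\eta_m\rceil$ equally spaced points of the circle.

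To estimate the index, let $R_m$ be a point of $[32\ell^2,33\ell^2]$ farthest from the spectrum of $\wh\Delta=\bigoplus_k\wh\Delta^k$. On $\Ran\wh P_{(-1,R_m)}\otimes\C^r$ consider, for $H=2E-1$ and for $H=-1$, the Hermitian forms
\[
\wh{\mathfrak q}_H(\alpha)=2\re\int d\alpha\cdot\bar\alpha\;w\,d\nu_m+4\ell\re\sum_ki^{k(k-1)+n/2}\,\wh T(H\alpha_k\wedge\bar\alpha_{n-k}).
\]
Here $\alpha_k$ is the part of degree $k$, and we sum over the $r$ components. Put
\[
\wh I(E)=\tfrac12\big(\sig\wh{\mathfrak q}_{2E-1}-\sig\wh{\mathfrak q}_{-1}\big).
\]

\begin{theorem}[\bf Exact recovery of twisted signatures]\label{thm:index}
On every admissible cycle of even dimension, $\wh I(E)=\ind D_E$ for all large $m$.
\end{theorem}

The proof uses a version of the spectral localizer formula of Loring and Schulz-Baldes \cite{LSB}. We include a proof by spectral flow, in the spirit of \cite{LSS}.

\begin{lemma}[\bf Spectral localizer]\label{lem:loc}
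Let $H=2E-1$, and let $F$ be the spectral subspace of $D^2$ for $[0,R]$, where $R\ge32\ell^2$. The compressions to $F$ of $D+4\ell\tau H$ and of $D-4\ell\tau$ are invertible, and the difference of their signatures is $2\ind D_E$.
\end{lemma}

\begin{proof}
The bounded self-adjoint perturbations of $D$ form an affine space of operators with compact resolvent. The spectral flow $\SF$ between two invertible ones is therefore independent of the path, and it is unchanged when the endpoints move through invertible operators.

The operator $D_0=D-[D,E]H=D_E\oplus D_{1-E}$ anticommutes with $\tau$ and with $\tau H$. So the squares of $D_0-4\ell\tau$ and $D_0+4\ell\tau H$ are at least $16\ell^2$. Since $\|D-D_0\|\le\ell$,
\begin{equation}\label{eq:sf}
\SF(D-4\ell\tau,D+4\ell\tau H)=\SF(D_E-4\ell\tau,D_E+4\ell\tau)=\ind D_E .
\end{equation}

Write $H=H'+H''$, with $H'$ diagonal and $H''$ off-diagonal for $F\oplus F^\perp$. Let $H_t=H'+tH''$ for $0\le t\le1$. This is a convex combination of $H$ and its conjugate by the reflection in $F$, and that reflection commutes with $D$ and $\tau$. Hence $H_t$ commutes with $\tau$, and $\|[D,H_t]\|\le2\ell$. From $H^2=1$ we get $H_t^2=1-(1-t^2)(H'')^2$. For $f=f_1+f_2\in\Dom D$ with $f_1\in F$ and $f_2\perp F$,
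\[
\|H''f\|^2\le R^{-1}\|DHf_1\|^2+\|f_2\|^2\le\frac2R\big(\|Df\|^2+4\ell^2\|f\|^2\big).
\]
It follows that
\[
\|(D+4\ell\tau H_t)f\|^2\ge\|Df\|^2+16\ell^2\|H_tf\|^2-8\ell^2\|f\|^2\ge4\ell^2\|f\|^2 .
\]
We may thus replace $H$ by $H'$ in \eqref{eq:sf}. The segment from $D-4\ell\tau$ to $D+4\ell\tau H'$ preserves $F$. It is invertible on $F^\perp$, where $|D|>4\ell$. On the finite-dimensional space $F$ its endpoints are the two compressions, and its spectral flow is half the difference of their signatures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
It suffices to treat a subsequence along which $R_m\to R$. By Theorem \ref{thm:main}(1) and the choice of $R_m$, the number $R$ is not an eigenvalue of $\Delta$, and $\wh P_{(-1,R_m)}=\wh P_{(-1,R)}$ for large $m$. Let $a\in F$. Since $U_ma\Rightarrow a$, and since multiplication by $H$ is bounded for $\|\cdot\|_\Ss$, the estimates \eqref{eq:cert} and \eqref{eq:quad} give
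\[
\wh{\mathfrak q}_H(U_ma)\longrightarrow\la(D+4\ell\tau H)a,a\ra
\]
for both choices of $H$. The limit forms are nondegenerate by Lemma \ref{lem:loc}. Hence the signatures agree with those of the limits for large $m$.
\end{proof}

\subsection{The cohomology ring and the Pontryagin classes}

Let $X$ be a Lipschitz manifold, and let $P$ be the projection onto $\Hh\cong H^*(X;\R)$. The complex of local $L^2$ forms is a fine resolution of $\R$ \cite{Tel1}, and $X$ is a neighborhood retract. So every class is represented by $\Pi\zeta$ for some $\zeta\in C_c^\infty$ that is closed near $X$, and the wedge product of such forms induces the cup product $\cup$ on $\Hh$. More generally, if $\zeta,\zeta'\in\Ss$ have closed pull-backs, then
\begin{equation}\label{eq:cup}
P\Pi(\zeta\wedge\zeta')=P\Pi\zeta\cup P\Pi\zeta' .
\end{equation}
Indeed, multiplication by such a form preserves exactness in $W$, so we may replace $\zeta$ and $\zeta'$, one after the other, by representatives that are closed near $X$.

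Let $\wh b_k$ be the number of singular values greater than $1/2$ of the pairing $\wh T(\alpha\wedge\beta)$ on $\Ss^k\times\Ss^{n-k}$, with respect to the norms
\begin{equation}\label{eq:stiff}
\Big(\|\alpha\|_m^2+\delta^{-1}\int|d\alpha|^2d\nu_m\Big)^{1/2}.
\end{equation}
Let $\wh\Hh^k$ be the span of the first $\wh b_k$ eigenforms of $\wh\Delta^k$, and let $\wh P$ be the projection onto $\wh\Hh=\bigoplus_k\wh\Hh^k$. Harmonic forms may be unbounded, so we do not multiply them directly. For $\alpha\in\wh\Hh^k$, let $\wh Z\alpha$ minimize
\[
\|\zeta\|_\Ss^2+\delta^{-1}\int|d\zeta|^2d\nu_m\qquad\text{subject to }\wh P\zeta=\alpha,
\]
and define $\alpha\mathbin{\wh\cup}\beta=\wh P(\wh Z\alpha\wedge\wh Z\beta)$. Products of degree above $n$ are set to zero.

\begin{theorem}[\bf Topology of a Lipschitz manifold]\label{thm:ring}
Let $X$ be a Lipschitz manifold, and assume \eqref{eq:density} and \eqref{eq:input}.
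\begin{enumerate}
\item For all large $m$, $\wh b_k$ is the $k$-th Betti number $b_k$ of $X$.
\item If $\alpha_m,\beta_m\in\wh\Hh$, $\alpha_m\Rightarrow a$ and $\beta_m\Rightarrow b$, then $\alpha_m\mathbin{\wh\cup}\beta_m\Rightarrow a\cup b$.
\item There are forms $\wh p_j\in\wh\Hh^{4j}$, constructed from $\nu_m$, $\eta_m$, $n$ and $\Theta$ alone, that converge in the sense of \eqref{eq:strong} to the harmonic representatives of the Pontryagin classes $p_j(X)\in H^{4j}(X;\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1.} \emph{Betti numbers.}
A harmonic form differs from a smooth representative $\zeta$ as above by an exact form and a normal field. By Lemma \ref{lem:normal}, it is therefore a limit, for $\|\cdot\|$, of forms in $C_c^\infty$ that are closed near $X$. Approximate in this way an orthonormal basis $(a_i)$ of $\Hh^k$ and the forms $*a_i$. For fixed approximants the last term of \eqref{eq:stiff} is $O(\delta)$. So their two Gram matrices and their pairing matrix converge to matrices as close to the identity as we wish. Hence $\wh b_k\ge b_k$ for large $m$.

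Suppose $\wh b_k>b_k$ along a subsequence. Then there are $\alpha_m,\beta_m$ of norm one for \eqref{eq:stiff} with $PJ\alpha_m=0$ and $\wh T(\alpha_m\wedge\beta_m)>1/2$. We have $\int|d\alpha_m|^2d\mu\le\delta+C\delta^2/\eps\to0$, and likewise for $\beta_m$. Along a further subsequence, $J\alpha_m$ and $J\beta_m$ converge weakly in $W$ to closed forms $a$ and $b$, with $Pa=0$. So $a$ is exact and $T(a\wedge b)=0$. But \eqref{eq:B} and the compactness of $B$ give $T(a\wedge b)\ge1/2$. This contradiction proves (1). In particular, Theorem \ref{thm:main}(2) applies to $\wh P$ and $P$.

\underline{Step 2.} \emph{Products.}
Let $\zeta_1,\zeta_2,\dots$ be representatives of a basis of $\Hh$ that are closed near $X$. By \eqref{eq:proj}, the forms $\wh P\zeta_i$ converge to that basis. Hence $\alpha_m=\wh P\sum_it_{i,m}\zeta_i$ with bounded coefficients. Comparing with this competitor, we see that $\wh Z\alpha_m$ is bounded for $\|\cdot\|_\Ss$ and that $\int|d\wh Z\alpha_m|^2d\mu\to0$.

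Thus every subsequence of $\wh Z\alpha_m$ has a further subsequence that converges in $C^2$ near $X$ to some $\zeta\in\Ss$ with $d\zeta=0$ on $X$. By \eqref{eq:proj}, $P\Pi\zeta=a$. In the same way $\wh Z\beta_m\to\zeta'$ with $P\Pi\zeta'=b$. Using \eqref{eq:proj} once more, we get $\alpha_m\mathbin{\wh\cup}\beta_m\Rightarrow P\Pi(\zeta\wedge\zeta')$. By \eqref{eq:cup} this limit is $a\cup b$, whatever the subsequence.

\underline{Step 3.} \emph{Pontryagin classes.}
Assume first that $n$ is even. Fix a smooth function $\rho$ on $\R$ that is $0$ below $1/3$ and $1$ above $2/3$, and fix cutoffs $\chi_l$ equal to $1$ on the ball of radius $l$. Consider the countable family of functions $E=\chi_l\rho(A)$, where $A$ is a Hermitian matrix polynomial with coefficients in $\Q[i]$. By the Weierstrass theorem, every complex vector bundle on $X$ is isomorphic to the range of a member that is a projection on $X$. Say that $E$ \emph{passes} if $\int|E^2-E|^2d\nu_m\le\delta$. By \eqref{eq:input}, a fixed $E$ passes for all large $m$ if it is a projection on $X$, and fails for all large $m$ otherwise. Put
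\[
\zeta_E=\re\sum_j\frac{2^j}{j!}\Big(\frac{i}{2\pi}\Big)^j\tr\big(E\,(dE)^{2j}\big).
\]
If $E$ is a projection on $X$, it agrees on $X$ with $\rho(E)$, which is a projection near $X$. So $\Pi\zeta_E$ represents $\sum2^j\ch_j(E)$, and \eqref{eq:indexthm} reads
\begin{equation}\label{eq:L}
\ind D_E=c^{-1}T(L\wedge\zeta_E),
\end{equation}
where $L\in\Hh^{\mathrm{even}}$ represents the Hirzebruch class. Here $T$ and $\wh T$ act on the part of degree $n$.

Let $\alpha_1,\dots,\alpha_b$ be an orthonormal basis of $\wh\Hh^{\mathrm{even}}$. Fix an enumeration of the tuples $(E_1,\dots,E_b,l)$, with $E_j$ in our family and $l$ a positive integer. Among the first $m$ tuples, select the first one for which all $E_j$ pass and
\[
\big|\det\big(\wh T(\alpha_i\wedge\zeta_{E_j})\big)_{i,j}\big|>1/l .
\]
For each tuple the left side converges to the corresponding quantity for $T$ and $\Hh^{\mathrm{even}}$. By Poincar\'e duality and the Chern character isomorphism, some tuple meets the conditions for all large $m$. So only finitely many tuples are selected. Those selected infinitely often consist of projections on $X$ and have a nonzero limit determinant.

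Define $\wh L\in\wh\Hh^{\mathrm{even}}$ by the linear equations $\wh T(\wh L\wedge\zeta_{E_j})=\wh I(E_j)$. Theorem \ref{thm:index} and \eqref{eq:L} give $\wh L\Rightarrow c^{-1}L$. The part of $L$ of degree zero is $1$. Hence $\wh L/\int\wh L_0\,d\nu_m\Rightarrow L$.

If $n$ is odd, take the functions $E$ on $\R^{N+2}$, perform the test and compute $\wh I(E)$ on $X\times S^1$, and replace $\zeta_E$ by its integral over the circle. By the K\"unneth formula the resulting classes span $H^{\mathrm{odd}}(X;\R)$, and the argument is unchanged. The orientation of $X\times S^1$ contributes a common sign, which cancels in the final division.

Each $p_j$ is a universal rational polynomial in the components of $L$. We define $\wh p_j$ by evaluating this polynomial with $\wh\cup$, in any fixed bracketing. Then (3) follows from (2).
\end{proof}

\subsection{The real homotopy type}

Now let $X$ be a closed, connected, oriented $C^\infty$ submanifold, and let $p$ be smooth. Let $G$ be the Green operator of $\Delta$, and put $h=Gd^*$. With the convention $h\psi_1=-\mathrm{id}$, Merkulov's recursion \cite{Mer} is
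\begin{equation}\label{eq:merk}
\psi_r(a_1,\dots,a_r)=-\sum_{i=1}^{r-1}(-1)^{\sigma_i}\,h\psi_i(a_1,\dots,a_i)\wedge h\psi_{r-i}(a_{i+1},\dots,a_r),
\end{equation}
where $\sigma_i=i+(r-i-1)(\deg a_1+\dots+\deg a_i)$. The operations $\mathfrak m_r=P\psi_r$, $r\ge2$, make $\Hh$ a minimal $C_\infty$-algebra quasi-isomorphic to the de Rham algebra \cite{Mer,CG}. For simply connected $X$ this algebra determines the real homotopy type \cite{Kad}.

Define $\wh A:\Ss^k\to\Ss^{k-1}$, $\wh S$ and $\wh h$ by
\[
\la\wh A\omega,\gamma\ra_m=\int\omega\cdot d\gamma\;w\,d\nu_m,\qquad
\wh S=\big((1-\wh K)|_{\ker\wh P}\big)^{-1}(1-\wh P),\qquad\wh h=\wh S\wh A .
\]
By Theorems \ref{thm:main} and \ref{thm:ring}(1), $\wh S$ exists for large $m$ and is uniformly bounded. Let $\wh{\mathfrak m}_r$ be the operations on $\wh\Hh$ obtained by using $\wh h$ and $\wh P$ in place of $h$ and $P$.

\begin{theorem}[\bf Convergence of the minimal model]\label{thm:homotopy}
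Let $X$ and $p$ be smooth, and assume \eqref{eq:density} and \eqref{eq:input}. For every $r\ge2$ and all $a,a_1,\dots,a_r\in\Hh$,
\[
U_ma\longrightarrow a,\qquad\wh{\mathfrak m}_r(U_ma_1,\dots,U_ma_r)\longrightarrow\mathfrak m_r(a_1,\dots,a_r)
\]
in $C^2(X;\Lambda\R^N)$. The errors in $L^2$ are $O(\eta_m^{1/16})$.
\end{theorem}

\begin{proof}
\underline{Step 1.} \emph{A rate in Proposition \ref{prop:class}.}
Let $s'=s-(N-n)/2$. By the trace theorem, taking the value and the normal derivative along $X$ maps $H^s(\R^N)$ boundedly onto $H^{s'}\oplus H^{s'-1}$, with a bounded right inverse. Let $\omega\in\Ss^n$ and $\theta=\omega|_X-T(\omega)u\xi$. Since $T(\theta)=0$, we have $\Pi\theta=d\gamma_0$ with $\gamma_0=h\Pi\theta\in H^{s'+1}$.

For any ambient $\gamma$ with $\gamma|_X=\gamma_0$, the tangential part of $d\gamma$ along $X$ is $\Pi\theta$. The normal derivatives enter $d\gamma$ through $\sum_jv_j\wedge\partial_{v_j}\gamma$, where $(v_j)$ is an orthonormal normal frame. This expression is a surjective bundle map onto the normal fields. We can therefore choose $\gamma$ with $d\gamma=\theta$ along $X$ and $\|\gamma\|_\Ss\le C\|\omega\|_\Ss$. Now \eqref{eq:sandwich} gives $0\le\wh Q(\omega)-T(\omega)^2\le C\delta\|\omega\|_\Ss^2$. In particular $q_2\le C\delta$ and $q_1-T(e)^2\le C\delta$. With \eqref{eq:xi} we obtain
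\[
\eps\asymp\eta_m^{1/8},\qquad\kappa_m=1+O(\delta),\qquad\|w-u\|=O(\delta^{1/2}).
\]

\underline{Step 2.} \emph{Tracking.}
Say that $\alpha_m$ \emph{tracks} a smooth form $\phi$ on $X$ if
\[
\|\alpha_m-\phi\|+\|d\alpha_m-d\phi\|=O(\sqrt\eps),\qquad\|\alpha_m\|_\Ss=O(1).
\]
Then $\alpha_m\to\phi$ in $C^2(X)$ by compactness. By \eqref{eq:sob}, tracking is preserved by wedge products. The pull-back of $\phi$ under the nearest point projection, cut off away from $X$, is a constant sequence that tracks $\phi$. By \eqref{eq:key} and \eqref{eq:equiv}, it follows that $\alpha_m$ tracks $\phi$ if and only if $\alpha_m\approx J^*\phi$. Here $\approx$ denotes equality up to $O(\sqrt\eps)$ in $\|\cdot\|_m$.

Say that $\wh V$ \emph{follows} $V$ if $\wh V\alpha_m$ tracks $V\phi$ whenever $\alpha_m$ tracks $\phi$. By induction in \eqref{eq:merk}, it suffices to show that $\wh P$ follows $P$ and $\wh h$ follows $h$.

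\underline{Step 3.} \emph{The operators.}
The operators $B$ and $B^*$ preserve smoothness, because $(1+d^*d)^{-1}=(1+dd^*)(1+\Delta)^{-1}$. If $\alpha_m$ tracks $\phi$, then \eqref{eq:B} gives $\wh B\alpha_m\approx J^*BJ\alpha_m\approx J^*B\phi$. The same holds for the adjoints, so $\wh K$ follows $K$. By \eqref{eq:quad},
\[
\la\wh A\alpha_m,\gamma\ra_m=\la\phi,dJ\gamma\ra+O(\sqrt\eps)\|\gamma\|_m .
\]
Hence $\wh A$ follows $A=(1+d^*d)^{-1}d^*=(1+\Delta)^{-1}d^*$.

Let $S=(1+G)(1-P)$, so that $(1-K)S=1-P$ and $SA=h$. If $\phi$ is harmonic, then $(1-\wh K)J^*\phi\approx0$. Applying $\wh S$ gives $\wh PJ^*\phi\approx J^*\phi$, and then $\wh SJ^*\phi\approx0$. Applying $\wh P$ instead gives $\|(1-\wh K)\wh P\|=O(\sqrt\eps)$, since $U_m$ is asymptotically isometric from $\Hh$ onto $\wh\Hh$.

If $\phi$ is smooth and orthogonal to $\Hh$, then $J^*\phi\approx(1-\wh K)J^*S\phi$. Applying $\wh P$ gives $\wh PJ^*\phi\approx0$, and this also holds with $S\phi$ in place of $\phi$. Applying $\wh S$ then gives $\wh SJ^*\phi\approx J^*S\phi$. Thus $\wh P$ follows $P$ and $\wh S$ follows $S$. Therefore $\wh h$ follows $h$.
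\end{proof}

\section{Conclusion and Final Remarks}\label{sec:fin}

The Hodge spectrum of an admissible cycle can be estimated from any weak approximation of the sampling measure whose order of accuracy is known. Smoothness, uniform sampling and small noise are not needed. We close with the limits of this result and its relation to other work.

\begin{remark}[\bf The Weitzenb\"ock formula]\label{rem:bochner}
The limit energy in \cite{Le}, like that of a connection Laplacian, has domain $H^1$. On a polyhedral surface of positive genus with a vertex of angle $4\pi$, some harmonic $1$-form grows like $r^{-1/2}$ at distance $r$ from the vertex. Its covariant derivative is not in $L^2$. So this domain misses harmonic forms already on very simple singular spaces. Our operator differs from that of \cite{Le}, and we do not settle the question raised there about its Nystr\"om extensions.
\end{remark}

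\begin{remark}[\bf No uniform rate exists]\label{rem:rate}
Let $z$ be a $2\pi$-periodic piecewise linear function with $z'=\pm\sqrt3$, and let $X_j$ be the plane curve $r=1+z(j\theta)/j$, for large $j$. These curves are uniformly bi-Lipschitz to the unit circle, and their uniform measures converge weakly to that of the circle. Their lengths tend to $4\pi$, so their first positive eigenvalues tend to $1/4$ rather than to $1$. Under nondegenerate Gaussian noise and for fixed $m$, the laws of the samples converge in total variation. Hence no estimator is uniformly consistent, even when the bi-Lipschitz constant is fixed. Convergence for each $X$, as in Theorem \ref{thm:main}, is the most that can hold in this generality. We have not optimized the exponent in Theorem \ref{thm:homotopy}.
\end{remark}

\begin{remark}[\bf Hypotheses and limitations]
For an incomplete manifold, some condition like $d_{\min}=d_{\max}$ is needed for the problem to be well posed. A sphere slit along most of its equator has the same sampling measure as the sphere, but a different Neumann spectrum. We have not treated boundaries, nonorientable spaces, or computational cost. A projective variety with its own induced metric is covered whenever its regular part satisfies the conditions of Proposition \ref{prop:ex}(a), which we do not verify. Corollary \ref{cor:ih} uses a threshold below the first positive eigenvalue, as does \cite{Le}; Theorems \ref{thm:index} and \ref{thm:ring} do not. The operations $\wh{\mathfrak m}_r$ are only claimed to satisfy the $C_\infty$ relations in the limit.
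\end{remark}

\begin{remark}[\bf Comparison with other work]
For smooth manifolds, Lerch, Wahl and Zamolodtchikov \cite{LWZ} bound the error of simplicial Dirichlet forms, and Lee and Maggs \cite{LM} prove upper bounds for the eigenvalues of Vietoris--Rips Hodge Laplacians. Jones and Lanners \cite{JL} compute Hodge Laplacians of general data sets by diffusion geometry. The homotopy type of a smooth manifold can be reconstructed combinatorially \cite{NSW}; the content of Theorem \ref{thm:homotopy} is the convergence of its harmonic model. Bendich and Harer \cite{BH} compute persistent intersection homology of a complex with a given stratification, whereas we use none. In degree zero, Portegies \cite{Por} studied Laplace eigenvalues of integral currents and proved their semicontinuity.
\end{remark}

\begin{remark}[\bf Origin of the tools]
The compactness of $B$ is a form of the div--curl lemma of Murat and Tartar \cite{Mur}. Primal and dual trial spaces are used together to avoid spurious Maxwell eigenvalues in \cite{BBB}. The singular value problem for $\wh B$ is modeled on regularized kernel canonical correlation analysis \cite{FBG}, and currents are treated as functionals on a reproducing kernel space in \cite{VG}. Lemma \ref{lem:normal} is an analogue for forms of the relaxation of ambient gradients to tangential ones \cite{BBS}. Deconvolution was applied to geometric inference in \cite{CCDM}, and the estimation of a Gaussian variance through the Laplace transform is taken from \cite{Mat}.
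\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:ex}}\label{app:ex}

We use two known theorems.

\begin{enumerate}
\item[(T)] On a closed oriented Lipschitz manifold with a bounded measurable, uniformly positive Riemannian metric, the maximal derivative $d_{\max}$ has adjoint $\pm{*d_{\max}*}$. Its Laplacian has compact resolvent, and its cohomology is $H^*(X;\R)$ (Teleman \cite{Tel1}; see also \cite{Hil}).
\item[(C)] For a Witt pseudomanifold $Y$ with a piecewise flat metric, $d_{\min}=d_{\max}$ on $Y^\circ$. The Laplacian has compact resolvent, and the cohomology is $IH^*(Y;\R)$ (Cheeger \cite{Ch1,Ch2}).
\end{enumerate}

In case (c), the embedding induces on $Y^\circ$ a measurable metric uniformly equivalent to the flat one. This changes neither the $L^2$ spaces, nor $d_{\max}$, nor the cohomology. The identity $d_{\max}^*=\pm{*d_{\max}*}$ is also unaffected. Indeed, it says that $L^2$ forms $b,b'$ satisfy $\int da\wedge b=(-1)^{\deg a+1}\int a\wedge b'$ for all $a\in\Dom d_{\max}$ exactly when $b'=d_{\max}b$, and this statement involves no metric. So the identity holds in all three cases. Taking $b=1$ shows that $X$ is a cycle. Closed functions are constant by connectedness.

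It remains to identify $W$. Pull-backs of smooth ambient forms lie in $\Dom d_{\max}$, so $W\subset\Dom d_{\max}$. In case (a), compactly supported smooth forms on $X$ extend to $\R^N$, which gives equality.

In cases (b) and (c), the finite sums of forms $g_0\,dg_1\wedge\dots\wedge dg_k$, with $g_i$ Lipschitz on $X$, are a core for $d_{\max}$. In case (b) this follows from a partition of unity and mollification in charts. In case (c) these sums include all compactly supported smooth forms on $Y^\circ$. Extend each $g_i$ to a Lipschitz function on $\R^N$ and mollify it. The mollifications converge uniformly. Their tangential gradients are uniformly bounded, and they converge weakly in $L^2$ to $dg_i$ because $d_{\max}$ is closed. By Mazur's lemma, suitable convex combinations have tangential gradients that converge in $L^2$ and remain uniformly bounded. The corresponding products, and their differentials, then converge in $L^2$. Hence $W=\Dom d_{\max}$.

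This proves (A1) and (A2). Condition (A3) is assumed in case (a) and is part of (T) in case (b). In case (c) it holds for the flat metric by (C). By Theorem \ref{thm:svd} it is equivalent to the compactness of the wedge pairing, which is unchanged under equivalent norms. \qed

\medskip

Finally, the index in \eqref{eq:indexthm} is the same for the flat and for the induced metric. Join them by a segment. The graph of $d$ is a fixed closed subspace, so its orthogonal projection varies continuously in norm. The entries of this projection give $(1+d^*d)^{-1}$, $(1+dd^*)^{-1}$, $d(1+\Delta)^{-1}$ and $d^*(1+\Delta)^{-1}$. Hence the resolvent of $D$ is norm continuous. So are $\tau$ and $[D,E]$, and therefore $\ind D_E$ is constant along the segment.

\section{Proof of Proposition \ref{prop:noise}}\label{app:noise}

Write $\Ff\nu$ for the characteristic function of a measure $\nu$, and $\|\cdot\|_R$ for the $L^2$ norm on the ball $B_R\subset\R^N$, where $R\ge1$.

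\underline{Step 1.} \emph{A smoothing inequality.}
For every probability measure $\nu$,
\begin{equation}\label{eq:smooth}
d_{\BL}(\nu,\mu)\le C\big(R^{-1}+\|\Ff\nu-\Ff\mu\|_R\big).
\end{equation}
To see this, let $0\le\chi\le1$ be a smooth cutoff equal to $1$ on $X$. If $\|f\|_{\BL}\le1$, then
\[
\Big|\int f\,d(\nu-\mu)\Big|\le\Big|\int f\chi\,d(\nu-\mu)\Big|+\Big|\int\chi\,d(\nu-\mu)\Big| .
\]
So it suffices to consider test functions with bounded Lipschitz and $L^2$ norms. Convolve such a function with $R^N\phi(R\,\cdot)$, where $\phi$ is a Schwartz function of integral one whose Fourier transform is supported in $B_1$. This changes the function by $O(1/R)$ uniformly. Parseval's formula and the Cauchy--Schwarz inequality bound the integral of the convolution against $\nu-\mu$ by $C\|\Ff\nu-\Ff\mu\|_R$.

\underline{Step 2.} \emph{Known noise.}
Let $\varphi$ be the characteristic function of the noise, and let $\varphi_m$ be the empirical characteristic function of $y_1,\dots,y_m$. Then $\mathbb E\|\varphi_m-\varphi\Ff\mu\|_R^4\le CR^{2N}m^{-2}$. For any deterministic sequence $R=R_m$, Markov's inequality and the Borel--Cantelli lemma give, almost surely for large $m$,
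\[
\|\varphi_m-\varphi\Ff\mu\|_R\le R^{N/2}m^{-1/5}.
\]
Enumerate the finitely supported probability measures with rational points and weights. They are weakly dense. Let $\nu_m$ be the first one for which $\|\varphi_m-\varphi\Ff\nu\|_R$ is within $1/m$ of its infimum. This infimum is at most the value at $\mu$, so
\[
\|\Ff\nu_m-\Ff\mu\|_R\le3R^{N/2}m^{-1/5}\big/\min_{B_R}|\varphi| .
\]
Choose $R_m\to\infty$ so that $R_m^{1+N/2}\le m^{1/5}\min_{B_{R_m}}|\varphi|$ for large $m$. By \eqref{eq:smooth}, condition \eqref{eq:input} holds with $\eta_m=1/R_m$.

\underline{Step 3.} \emph{Unknown covariance.}
Let $\Sigma$ be the covariance and put $t=(\log m)^{1/3}$. Since $X$ is bounded, for a fixed vector $v$ we have
\[
\log\mathbb E\,e^{t\,v\cdot y_1}=\tfrac12t^2\,v\cdot\Sigma v+O(t).
\]
The variable $e^{t\,v\cdot y_1}$, divided by its mean, has fourth moment at most $e^{Ct^2}=m^{o(1)}$. Hence the empirical mean of $e^{t\,v\cdot y_i}$ is within a factor $2$ of the true mean, except with probability $m^{-2+o(1)}$. Taking logarithms, and polarizing over finitely many $v$, we get a symmetric matrix $\wh\Sigma$ with $\wh\Sigma-\Sigma=O(1/t)$ almost surely.

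Repeat Step 2 with $R=(\log\log m)^{1/3}$ and with $\wh\varphi(v)=\exp(-v\cdot\wh\Sigma v/2)$ in place of $\varphi$. On $B_R$ we have $|\wh\varphi-\varphi|\le CR^2/t$ and $\wh\varphi\ge e^{-CR^2}$. Therefore
\[
\|\Ff\nu_m-\Ff\mu\|_R\le Ce^{CR^2}R^{N/2}\big(m^{-1/5}+R^2/t\big)=o(1/R),
\]
because $e^{CR^2}=(\log m)^{o(1)}$. Now \eqref{eq:smooth} completes the proof. \qed

\end{document}
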